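\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\z}{{\bm z}}
\newcommand{\M}{\mathrm M}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Est}{\mathbb E^{\mathrm{st}}}
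\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Short proofs for LQG weighted by CLE nesting statistics]
{Short proofs for Liouville quantum gravity weighted by conformal loop
ensemble nesting statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holden and Lehmkuehler described the exploration of a Liouville quantum gravity
(LQG) disk weighted by the numbers of conformal loop ensemble (CLE) loops around
marked points. The boundary lengths and the unexplored points form a strong
Markov process whose jump rates are ratios of partition functions, and the
surfaces cut out are conditionally independent disks of the same kind. We give a
short proof of this theorem, including the formula for the generator, for all
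$\kappa\in(8/3,8)\setminus\{4\}$ and all admissible weights. The marked points
are inserted by an exact local operation which commutes with cutting, so the
field is never approximated. We also reprove the convergence of the renormalized
nesting statistics on which the model rests. Here one supermartingale, valid for
all $\kappa\in(8/3,8)$, replaces both the loop soup and imaginary geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) surfaces and conformal loop ensembles (CLE) are
the conjectured scaling limits of random planar maps and of critical loop models
on them. Miller, Sheffield and Werner \cite{MSW21,MSW22} showed that a CLE on an
independent LQG disk can be explored in a Markovian way, much as one peels a
planar map. Holden and Lehmkuehler \cite{HL} extended this description to disks
with marked points, weighted by the number of loops around each subset of the
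points.

The purpose of this paper is to give a simpler proof of their exploration
theorem, which is Theorem~\ref{thm:main} below. We also give a simpler proof of
the convergence theorem that they use to define the model,
Theorem~\ref{thm:nesting}. No result of \cite{HL} is assumed. We introduce the
objects in Sections~\ref{ss:param} to~\ref{ss:disks}, state the main result in
Section~\ref{ss:main}, and compare our arguments with earlier ones in
Section~\ref{ss:earlier}.

\subsection{Parameters}\label{ss:param}

Fix $\kappa\in(8/3,8)$ and set
\[
 \gamma=\sqrt\kappa\wedge\frac4{\sqrt\kappa},\qquad
 Q=\frac\gamma2+\frac2\gamma,\qquad
 a_*=\frac{(8-\kappa)(3\kappa-8)}{32\kappa}.
\]
Let $A\subseteq\N$ be finite and let $\sigma_B\in\R$ for $B\subseteq A$, with
$\sigma_\emptyset=0$. We write $\sigma_i=\sigma_{\{i\}}$ and define
$\rho_i>-a_*$ by
\begin{equation}\label{eq:rho}
 e^{-\sigma_i}=\frac{-\cos(4\pi/\kappa)}
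 {\cos\bigl(\pi\sqrt{(1-4/\kappa)^2-8\rho_i/\kappa}\,\bigr)} .
\end{equation}
Whenever LQG is involved we assume, as in \cite{HL}, that $\kappa\ne4$ and
$\sigma_i<-\log(-\cos(4\pi/\kappa))$. There is then a unique
$\alpha_i\in(Q-\sqrt\kappa/4,Q)$ with
\begin{equation}\label{eq:alpha}
 2+\rho_i+\alpha_i^2/2-\alpha_iQ=0 .
\end{equation}

\subsection{Nesting statistics and weighted CLE}\label{ss:cle}

By a \emph{region} we mean a countable disjoint union $\cD$ of proper simply
connected domains. The conformal radius of the component of $\cD$ containing $z$,
seen from $z$, is denoted by $\CR(z,\cD)$. A loop $\eta$ surrounds the points
around which it has index $\pm1$. These points form a region $\eta^o$.

Consider a nested $\CLE_\kappa$ in a proper simply connected domain $D$ and
distinct points $\z=(z_i\colon i\in A)$ of $D$. Put
$A(U)=\{i\in A\colon z_i\in U\}$. For $B\neq\emptyset$ let $N_B^\epsilon$ count
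the loops with $A(\eta^o)=B$ and $\CR(z_i,\eta^o)\ge\epsilon$ for all $i\in B$.
Let $\eta_i$ be the outermost loop with $A(\eta_i^o)=\{i\}$, and define
\begin{equation}\label{eq:Phi}
 \Phi_D(\z)=\E\Bigl(\,\prod_{i\in A}e^{\sigma_i}\CR(z_i,\eta_i^o)^{\rho_i}
 \prod_{\#B\ge2}e^{\sigma_BN_B^0}\Bigr).
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{HL}}]\label{thm:nesting}
Let $\kappa\in(8/3,8)$ and let the $\sigma_B$ be arbitrary. With the constants
$c_i\in(0,\infty)$ of Lemma~\ref{lem:renewal}, which depend only on $\kappa$ and
$\sigma_i$,
\[
 \prod_{i\in A}\frac{\epsilon^{\rho_i}}{c_i}\;
 \E\Bigl(\,\prod_{B\ne\emptyset}e^{\sigma_BN^\epsilon_B}\Bigr)
 \longrightarrow\Phi_D(\z)\qquad\text{as }\epsilon\downarrow0 .
\]
For compact $\cK\subseteq D$ and $\delta>0$, the function $\Phi_D$ is bounded away
from $0$ and $\infty$ on the set of $\z\in\cK^A$ with $|z_i-z_j|\ge\delta$ for
$i\ne j$.
\end{thm}

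For a tuple indexed by $B\subseteq A$ we define $\Phi_D$ using
$(\sigma_C\colon C\subseteq B)$, and it equals $1$ on the empty tuple. For a
region $\cD$ we let $\Phi_\cD(\z)=\prod_U\Phi_U(\z|_{A(U)})$, where $U$ runs over
the components. A CLE in $\cD$ consists of independent CLEs in the components.
The \emph{weighted} non-nested CLE has density
\begin{equation}\label{eq:weightedCLE}
 \frac{\Phi_{\bigcup_{\eta\in\Gamma}\eta^o}(\z)}{\Phi_\cD(\z)}
 \prod_{\eta\in\Gamma}e^{\sigma_{A(\eta^o)}}
\end{equation}
with respect to the non-nested $\CLE_\kappa$ $\Gamma$ in $\cD$. This density has
mean one by Lemma~\ref{lem:Phi}. The exploration below sees only the outermost
loops.

\subsection{Regular and generalized disks with marked points}\label{ss:disks}

Let $h^0$ be the Neumann Gaussian free field (GFF) in $\D$ with covariance
$G^{\mathrm N}(z,z')=-\log(|z-z'||1-z\overline{z'}|)$. Fix distinct
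$p_1,p_2,p_3\in\partial\D$ and put
\[
 b=\frac\gamma2\sum_{k=1}^3G^{\mathrm N}(\cdot,p_k),\qquad
 h^\z=h^0+b+\sum_i\alpha_iG^{\mathrm N}(\cdot,z_i).
\]
Let $\nu$ be the $\gamma$-LQG length of $\partial\D$ for $h^\z$. The Liouville
field with boundary length $\ell$ and insertions at $\z$ \cite{HRV} is the measure
\begin{equation}\label{eq:LF}
\begin{split}
 \LF^\z_\ell(F)={}&c_0\prod_i\CR(z_i,\D)^{-\alpha_i^2/2}e^{\alpha_ib(z_i)}
 \prod_{i<j}e^{\alpha_i\alpha_jG^{\mathrm N}(z_i,z_j)}\\
 &\cdot\E\Bigl(\nu^{4/\gamma^2-2}\,(\ell/\nu)^{\frac2\gamma\sum_i\alpha_i}\,
 F\bigl(h^\z+\tfrac2\gamma\log(\ell/\nu)\bigr)\Bigr).
\end{split}
\end{equation}
The constant $c_0$ makes $\LF^\emptyset_\ell$ a probability measure. This is the
law of the usual LQG disk with three typical boundary points \cite{Cer}. We call
$p_1$ the root.

We treat the two ranges of $\kappa$ together by writing a surface as
$S=(e,\cD,h)$.
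\begin{itemize}
\item For $\kappa<4$ the entry $e$ is void, $\cD=\D$, and
$\QD^\z_\ell=\LF^\z_\ell$. This is the regular disk.
\item For $\kappa>4$ we take $\cD=\N\times\D$. Under $\QD^\z_\ell$, one samples
the time reversal $e$ of a spectrally positive $4/\gamma^2$-stable excursion of
duration $\ell$, with jump sizes $\ell_1>\ell_2>\cdots$. One then takes the
product over $k$ of the measures $\LF_{\ell_k}$, with insertions at the points of
$\z$ in the $k$th copy of $\D$. These copies, called beads, are glued by their
roots into the looptree coded by $e$. This is the generalized disk with boundary
length $\ell$.
\end{itemize}
Surfaces are identified under the coordinate change
$h\mapsto h\circ\phi+Q\log|\phi'|$ in each component, with all marked points
carried along. For $\Lambda\ge0$ and $B\subseteq A$ define
\begin{equation}\label{eq:M}
 \M^B_{\Lambda,\ell}(dS,d\z)=e^{-\Lambda\area(S)}\,\Phi_\cD(\z)\,
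 \QD^\z_\ell(dS)\,d\z,\qquad \z\in\cD^B,
\end{equation}
where $\area$ is the total $\gamma$-LQG area. These are the measures of
\cite[Section 8.1]{HL}. With $\Lambda$ fixed, the \emph{weight} and the
\emph{partition function} are
\[
 W^B(\ell)=|\M^B_{\Lambda,\ell}|,\qquad Z^B(\ell)=\ell^{-1-4/\kappa}W^B(\ell).
\]

\subsection{Main result on the law of the exploration}\label{ss:main}

Fix $\beta\in[-1,1]$ and $\ell_L,\ell_R>0$, and assume that
$W^A(\ell_L+\ell_R)<\infty$. Sample $(S,\z)$ from the normalization of
$\M^A_{\Lambda,\ell_L+\ell_R}$. Given this, sample a weighted CLE with density
\eqref{eq:weightedCLE}. Let $\lambda$ be the percolation interface (CPI) with
asymmetry parameter $\beta$ \cite{MSW17} from the root to the boundary point at
clockwise distance $\ell_L$. Its conditional law given the loops is the same as
for an unweighted CLE. We parametrize $\lambda$ by quantum length and call its
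duration $\zeta$.

For $t<\zeta$, remove $\lambda([0,t])$ and the loops that it touches, and keep the
part of the surface in which $\lambda$ continues. Let $\xi_t=(L_t,R_t)$ be the
left and right boundary lengths of this part, and let $P_t\subseteq A$ index the
marked points in it. For $\kappa>4$ lengths are generalized lengths, see
\cite{MSW21}. Set
\[
 Y_t=(\xi_t,P_t)\quad\text{for }t<\zeta,\qquad
 Y_t=((0,0),\emptyset)\quad\text{for }t\ge\zeta .
\]
At each jump time $t<\zeta$ of $\xi$, a surface $\Delta S_t$ of boundary length
$|\Delta\xi_t|$ is cut out. It carries the points indexed by
$\Delta P_t=P_{t-}\setminus P_t$. For a positive jump it is the inside of a newly
found loop, and for a negative jump it is a part disconnected by $\lambda$.

Let $v>0$ be the constant of Theorem~\ref{thm:MSW}, which depends only on $\kappa$
and $\beta$. Let $\mu$ be the measure on the two coordinate axes under which
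$(s,0)$, $(0,s)$, $(-s,0)$, $(0,-s)$, for $s>0$, have density $vs^{-1-4/\kappa}$
times
\[
 -(1-\beta)\cos(4\pi/\kappa),\qquad-(1+\beta)\cos(4\pi/\kappa),\qquad1,\qquad1,
\]
respectively. We write $|\cdot|$ for the $\ell^1$ norm on $\R^2$, and $j>0$ if $j$
lies on a positive half-axis. Put
\[
 J_C(j)=e^{\sigma_C1(j>0)}\,W^C(|j|),\qquad
 u(x,B)=Z^B(|x|)\,1(x\in(0,\infty)^2).
\]
A \emph{test function} is a function $f$ with
$f(\cdot,B)\in C_c^\infty((0,\infty)^2)$ for each $B\subseteq A$.

\begin{thm}[{\cite[Theorems 1.4 and 9.1]{HL}}]\label{thm:main}
Let $\kappa\in(8/3,8)\setminus\{4\}$. In the setting above, each $W^B$ with
$B\subseteq A$ is finite, positive and smooth on $(0,\infty)$, and the following
hold.
\begin{enumerate}[(i)]
\item The process $Y$ is strong Markov. For $C\subseteq B$, it jumps from $(x,B)$
to $(x+j,C)$ at rate
\begin{equation}\label{eq:rates}
 q(x,B;dj,C)=J_{B\setminus C}(j)\,\frac{u(x+j,C)}{u(x,B)}\,\mu(dj).
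\end{equation}
\item Given $Y$, the surfaces $\Delta S_t$ with their marked points are
independent, and the law of $\Delta S_t$ is the normalization of
$\M^{\Delta P_t}_{\Lambda,|\Delta\xi_t|}$.
\item For each test function $f$ and each starting point $y=(x,B)$ with
$x\in(0,\infty)^2$, the quotient $t^{-1}(\bE_yf(Y_t)-f(y))$ converges as
$t\downarrow0$ to
\begin{equation}\label{eq:gen}
 \cG f(y)=\frac1{u(y)}\int\Bigl(\sum_{C\subseteq B}J_{B\setminus C}(j)\,
 (uf)(x+j,C)-(uf)(y)-1(\kappa<4)\,j\cdot\nabla(uf)(y)\Bigr)\mu(dj).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
Written out, the rates from $(l,r,B)$ to $(l+s,r,C)$ and, for $s<l$, to
$(l-s,r,C)$ are
\[
 -v\cos(4\pi/\kappa)(1-\beta)\,e^{\sigma_{B\setminus C}}\,
 \frac{Z^C(l+r+s)Z^{B\setminus C}(s)}{Z^B(l+r)}
 \quad\text{and}\quad
 v\,\frac{Z^C(l+r-s)Z^{B\setminus C}(s)}{Z^B(l+r)} .
\]
For jumps of $R$ one replaces $\beta$ by $-\beta$. The factor
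$e^{\sigma_{B\setminus C}}$ is the weight of the discovered loop. It is missing
from the display in \cite[Theorem 1.4]{HL}, but it is present in the generator in
\cite[Theorems 3.7 and 9.1]{HL}, from which that display is read off. Formula
\eqref{eq:gen} is that generator with its terms collected and the speed of time
included.
\end{remark}

\subsection{Relationship with earlier work}\label{ss:earlier}

Like the proof in \cite{HL}, ours deduces Theorem~\ref{thm:main} from the case
without marked points \cite{MSW21,MSW22}. In \cite{HL} the singularities are
created in a limit, by weighting with exponentials of a mollified field. The
mollifiers depend on the field through the uniformizing maps of the pieces, and
the limit requires cutoffs, distortion estimates and the uniform bounds on $\Phi$.
The jump rates are then read off from the generator. Its computation uses a
comparison of different starting points and the explicit formula for
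$W^\emptyset$, which rests on \cite{ARS} and on computations for stable excursions.

We use an identity in place of the limit. Weight the field by the exponential of
its average on a circle around $z$, and then add a multiple of the Green's
function inside the circle. The result is exactly the field with a singularity at
$z$, whichever circle was used. With hyperbolic circles this becomes an operation
on LQG surfaces, and it commutes with cutting. The Markov property and the rates
follow by splitting a product at a stopping time, and the generator follows from
the rates. No partition function is computed.

Changing insertions in a welding identity by Girsanov's theorem is a technique of
Ang, Holden and Sun \cite{AHS}, used for bulk points in \cite{ARS,ACSW} as well as
in \cite{HL}. It is known from those works that a circle average weight produces
the correct field outside the circle. The description of a marked point by a
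Green's function shift is also classical \cite{DS}. Our contribution is to combine
them into an exact operation that does not depend on the embedding.

The difficulty in Theorem~\ref{thm:nesting} is a joint negative moment of conformal
radii. It is bounded in \cite[Section 7]{HL} with the Brownian loop soup for
$\kappa\le4$ and with imaginary geometry for $\kappa>4$. Related moment bounds for
the gasket measure are proved by Miller and Yuan \cite{MY}, whose main tool is a
resampling theory for CLE. We multiply one-point supermartingales along the
exploration tree and absorb their covariations into the Green's function. Our
one-point function is a perturbation of the eigenfunction behind the one-arm
exponent \cite{LSW,SSW}. Compensating covariations by a Green's function is familiar
from couplings of SLE with the GFF \cite{Dub}, and for $\kappa=4$ it is close to the
imaginary chaos argument of \cite{SSV}. For other direct uses of CLE exploration
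martingales see \cite{MW}. The passage from one generation of loops to many, by
Koebe's theorem and H\"older's inequality, is adapted from \cite{HL}. The key
renewal theorem replaces the Tauberian argument of \cite[Appendix A]{HL}.

The further results of \cite{HL}, such as the series for $W^A$ and the criteria for
its finiteness, are neither used nor reproved here.

\subsection{Outline}

Section~\ref{sec:background} states the published results that we use.
Section~\ref{sec:cle} proves Theorem~\ref{thm:nesting}. In
Section~\ref{sec:insert} we construct the insertion operation and find the joint
law of $Y$ and the surfaces cut out. Section~\ref{sec:markov} concludes the proof of
Theorem~\ref{thm:main}. The last two sections need nothing from
Section~\ref{sec:cle} except that $\Phi$ is finite.

\medskip
\noindent\textbf{Notation.} The Dirichlet Green's function of a region is
normalized by $G_\cD(z,z')=-\log|z-z'|+\log\CR(z,\cD)+o(1)$ as $z'\to z$. It
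vanishes unless both points lie in one component. We write $\lesssim$ for
inequality up to a constant factor.

\section{Background on CLE and LQG}\label{sec:background}

We first recall the exploration tree of CLE, then some properties of the field,
and finally the exploration of a disk without marked points.

\subsection{Conformal radii and the exploration tree}\label{ss:tree}

The law of $\CLE_\kappa$ is conformally invariant. Given the outermost loops $\eta$,
a nested CLE continues as an independent nested CLE in each component of each
$\eta^o$. A fixed point of $\overline\D$ almost surely lies on no loop of a CLE in
$\D$. See \cite{She,SW}.

Let $D_0(z)=D$, and let $D_k(z)$ be the component containing $z$ of the inside of
the $k$th loop around $z$. By \cite{SSW}, the variables
$X_k=\log\CR(z,D_{k-1}(z))-\log\CR(z,D_k(z))$ are i.i.d., positive and have a
density. For $\rho>-a_*$ the transform $\E e^{-\rho X_1}$ is finite and is given by
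the right side of \eqref{eq:rho} with $\rho$ in place of $\rho_i$. Thus
\begin{equation}\label{eq:ssw}
 \E\,e^{\sigma_i-\rho_iX_1}=1 .
\end{equation}

We use the construction of the outermost loops from the branching
$\SLE_\kappa(\kappa-6)$, in its symmetric version when $\kappa\le4$. See
\cite[Section 4]{She} and \cite[Section 2.1]{SSW}, and \cite{SW} and
\cite[Section 2.2]{WW} for $\kappa\le4$. For finitely many targets $z_i$ it has the
following properties.
\begin{enumerate}[(T1)]
\item The branch towards $z_i$ is a radial Loewner chain $(D^i_s)$ with continuous
driving function, and $\CR(z_i,D^i_s)=e^{-s}\CR(z_i,D)$.
\item In the filtration of this branch, the angle $\theta^i\in[0,2\pi]$ between the
tip and the force point is a diffusion. It starts at $0$, is instantaneously
reflected there, and satisfies
$d\theta=\frac{\kappa-4}2\cot(\theta/2)\,ds+\sqrt\kappa\,dB_s$ in $(0,2\pi)$. At its
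hitting time $X^i$ of $2\pi$ we have $D^i_{X^i}=D_1(z_i)$.
\item Branches agree up to a change of time until their targets are disconnected.
From then on, the families of branches in different components are conditionally
independent.
\end{enumerate}
We also need Hadamard's formula, which follows by differentiating the Loewner
equation. If $(D_t)$ is a radial Loewner chain and $H_t(z)>0$ is the Poisson kernel
of $D_t$ at the tip, normalized to be $1$ at the target, then
\begin{equation}\label{eq:hadamard}
 d\log\CR(z,D_t)=-H_t(z)^2\,dt,\qquad dG_{D_t}(z,z')=-H_t(z)H_t(z')\,dt .
\end{equation}

\subsection{The field of an LQG disk}\label{ss:field}

The Neumann GFF is the sum of a Dirichlet GFF and an independent Gaussian harmonic
function $\fh^0$, whose covariance is
$(G^{\mathrm N}-G_\D)(z,z')=-2\log|1-z\overline{z'}|$. The boundary length measure
is a function of the harmonic part alone. Hence under $\QD^\emptyset_\ell$ we can
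write
\[
 h=\fh+h^\cD,
\]
where $\fh$ is harmonic and $h^\cD$ is a Dirichlet GFF in $\cD$ independent of
$(e,\fh)$. Under $\QD^\z_\ell$ the same holds with the additional term
$\sum_i\alpha_iG_\cD(\cdot,z_i)$. In both cases the endpoints of the CPI in each
component are functions of $(e,\fh)$.

We use the following standard facts \cite{DS,HRV,MSW21,MSW22}. Quantum lengths of
curves, ordinary or generalized, depend only on the field in an arbitrarily small
neighborhood of the curves. Given $(e,\fh)$, the area measure almost surely does not
charge a given Lebesgue null set. The total area is almost everywhere finite, since
$\alpha_i<Q$. In particular $W^B>0$.

Multiplying $\ell$ by $s$ multiplies the ordinary boundary length of each component
by $s$ if $\kappa<4$ and by $s^{\gamma^2/4}$ if $\kappa>4$. Therefore \eqref{eq:LF}
gives
\begin{equation}\label{eq:scaling}
 W^B(s)=s^{\frac2{\sqrt\kappa}\sum_{i\in B}\alpha_i}
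 \int\exp\bigl(-\Lambda s^{2\wedge(8/\kappa)}\area(S)\bigr)\,d\M^B_{0,1}.
\end{equation}

\subsection{Exploring a disk without marked points}\label{ss:msw}

Let $\omega=(\lambda,\Gamma_\lambda)$ consist of the CPI and the loops that it hits,
and let $\cD'\subseteq\cD$ be the complement of these curves. Then $\cD'$ is the
disjoint union of the regions cut out at the jump times, and it almost surely
contains any fixed point. In an unweighted CLE, given $\omega$, the other outermost
loops form independent CLEs in the components of $\cD'$ that are not inside a loop
of $\Gamma_\lambda$ \cite{MSW17}.

Let $\Est_x$ refer to the strictly $4/\kappa$-stable process in $\R^2$ with L\'evy
measure $\mu$, started at $x$ and sent to $(0,0)$ at its exit time $\zeta$ from
$(0,\infty)^2$. Put $w(x)=|x|^{-1-4/\kappa}$.

\begin{thm}[{\cite[Section 5]{MSW22}, \cite[Section 5]{MSW21}}]\label{thm:MSW}
Let $A=\emptyset$ and $\Lambda=0$, and let $\P_x$ be the law of $\xi$ when
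$(\ell_L,\ell_R)=x$. For a suitable $v>0$ and every functional $F\ge0$ of the path up
to time $t$,
\begin{equation}\label{eq:doob}
 w(x)\,\E_x(F;\,t<\zeta)=\Est_x\bigl(F\,w(\xi_t);\,t<\zeta\bigr).
\end{equation}
Given $\xi$, the surfaces $\Delta S_t$ are independent with laws
$\M^\emptyset_{0,|\Delta\xi_t|}$.
\end{thm}

Thus $\P_x$ is a Doob transform of a killed L\'evy process. As for any such
transform, it is strong Markov and \eqref{eq:doob} holds at stopping times
\cite[Chapter 11]{CW}.

\section{Convergence of the nesting statistics}\label{sec:cle}

In this section $\kappa\in(8/3,8)$ and the $\sigma_B$ are arbitrary. We first bound
the joint moments of the conformal radii for one generation of loops. We then iterate
this bound and prove Theorem~\ref{thm:nesting}.

\subsection{A supermartingale for several points}

\begin{prop}\label{prop:moment}
For $a\in(0,a_*)$ and $n\ge1$ there are constants $C$ and $K$, depending only on
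$\kappa,a,n$, such that for every $D$ and any $n$ or fewer distinct points $z_i\in D$,
\[
 \E\prod_i\Bigl(\frac{\CR(z_i,D)}{\CR(z_i,D_1(z_i))}\Bigr)^{a}
 \le C\exp\Bigl(K\sum_{i<j}G_D(z_i,z_j)\Bigr).
\]
\end{prop}

\begin{proof}
By (T1) and (T2), the left side equals $\E\prod_ie^{aX^i}$.

\emph{Step 1: a supersolution.} Put $\psi=\cos^2(\theta/4)$. Near $0$, the law of
$\theta/\sqrt\kappa$ is locally equivalent to that of a Bessel process of dimension
$3-8/\kappa>0$, and $\psi$ is a smooth function of $\theta^2$. It\^o's formula
therefore applies to $\psi$ through the reflections. It shows that $\psi$ is an It\^o
diffusion with generator
\[
 \mathcal A=\frac\kappa8\,\psi(1-\psi)\,\partial_\psi^2
 +\frac{3\kappa-8}{16}\,(1-2\psi)\,\partial_\psi .
\]
It starts at $1$ and reaches $0$ when $\theta$ reaches $2\pi$. With
$r_0=4/\kappa-1/2\in(0,1)$,
\[
 \mathcal A\psi^r=-\frac{\kappa r(r_0-r)}8\,\psi^{r-1}
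 -\frac{r(\kappa r+2\kappa-8)}8\,\psi^r .
\]
At $r=r_0$ the last fraction equals $a_*$. Fix $r\in(0,r_0)$ for which it is at least
$a$. Put $b_1=\kappa r(r_0-r)/16$, $\varepsilon=b_1/a$ and
$F(\psi)=\psi^r+\varepsilon$. Since $\psi^{r-1}\ge1$ on $(0,1]$,
\begin{equation}\label{eq:super}
 \mathcal AF+aF\le-2b_1\psi^{r-1}+b_1\le-b_1\psi^{r-1},\qquad
 \varepsilon\le F\le1+\varepsilon .
\end{equation}

\emph{Step 2: a group of points.} Let $S$ be a stopping time at which the points
indexed by a set $I$ lie in one component and none of their angles has reached
$2\pi$. Follow their common branch $(D_t)$, in the clock of one of them, until the
first time $T$ at which they are disconnected or one of the angles reaches $2\pi$. Let
$s_i(t)$ be the clock of the $i$th branch, and write
$\psi_i=\cos^2(\theta^i_{s_i(t)}/4)$ and $H_i=H_t(z_i)$. We claim that for large $K$,
\[
 V^I_t=\prod_{i\in I}e^{as_i(t)}F(\psi_i)\cdot
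 \exp\Bigl(K\sum_{i<j\in I}G_{D_t}(z_i,z_j)\Bigr)
\]
is a local supermartingale on $[S,T)$.

By \eqref{eq:hadamard} we have $ds_i=H_i^2\,dt$, so
$d\langle\psi_i\rangle\le\frac\kappa4\psi_iH_i^2\,dt$. The Kunita--Watanabe inequality
gives $d\langle\psi_i,\psi_j\rangle\le\frac\kappa4(\psi_i\psi_j)^{1/2}H_iH_j\,dt$. By
It\^o's formula, \eqref{eq:hadamard} and \eqref{eq:super}, the drift of $V^I$ divided
by $V^I$ is at most
\begin{equation}\label{eq:drift}
 -b_2\sum_i\psi_i^{r-1}H_i^2
 +\sum_{i<j}\bigl(b_3(\psi_i\psi_j)^{r-1/2}-K\bigr)H_iH_j,
\end{equation}
where $b_2=b_1/(1+\varepsilon)$ and $b_3=\kappa r^2/(4\varepsilon^2)$. Define
$\delta_0$ by $b_3\delta_0^{r/2}=b_2/n$, and take $K=b_3\delta_0^{-1/2}$. If
$\psi_i\psi_j\ge\delta_0$, the term of the pair $(i,j)$ is nonpositive. Otherwise it is
at most
\[
 \frac{b_2}n\cdot\psi_i^{(r-1)/2}H_i\cdot\psi_j^{(r-1)/2}H_j
 \le\frac{b_2}{2n}\bigl(\psi_i^{r-1}H_i^2+\psi_j^{r-1}H_j^2\bigr).
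\]
Summing over pairs shows that \eqref{eq:drift} is nonpositive, which proves the claim.

\emph{Step 3: induction on the size of the group.} We show that
\begin{equation}\label{eq:induction}
 \E\Bigl(\,\prod_{i\in I}e^{aX^i}\Bigm|\mathcal F_S\Bigr)\le\varepsilon^{-\#I}V_S^I .
\end{equation}
At time $T$, each point with $\psi_i=0$ satisfies
$e^{aX^i}=\varepsilon^{-1}e^{as_i(T)}F(\psi_i)$. Group the other points, if there are
any, by component. These groups are strictly smaller than $I$, and they evolve
independently by (T3). Apply the induction hypothesis to each of them. Each $\psi_i$ is
continuous in its own clock, and Green's functions are nonnegative and decrease in time.
We conclude that
$\E(\prod_{i\in I}e^{aX^i}\mid\mathcal F_T)\le\varepsilon^{-\#I}V^I_{T-}$. Step 2 and
Fatou's lemma now give \eqref{eq:induction}. Taking $S=0$ proves the proposition with
$C=(1+1/\varepsilon)^n$.
\end{proof}

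\subsection{From one generation to many: proof of Theorem~\ref{thm:nesting}}

Fix $\cK$ and $\delta$ as in the theorem. All constants in this subsection are uniform
over $\z\in\cK^A$ with $|z_i-z_j|\ge\delta$ for $i\neq j$. Let $N$ be the first $k\ge0$
for which the domains $D_k(z_i)$, $i\in A$, are distinct.

\begin{lemma}\label{lem:tail}
For every $c>0$ we have $\P(N\ge k)\lesssim e^{-ck}$.
\end{lemma}

\begin{proof}
For a CLE in $\D$, Fatou's lemma gives
$\limsup_{r\uparrow1}\P(r\in D_1(0))\le\P(1\in\overline{D_1(0)})=0$. Choose $r_1<1$ such
that $\P(r\in D_1(0))\le e^{-2c}$ for $r\ge r_1$.

Fix $i\ne j$, and let $(X_k)$ belong to $z_i$. Suppose that $z_j\in D_k(z_i)$ and that a
conformal map from $(D_k(z_i),z_i)$ to $(\D,0)$ sends $z_j$ into $r_1\D$. Koebe's growth
theorem then gives $\delta\le(1-r_1)^{-2}\CR(z_i,D_k(z_i))$. This forces
$X_1+\dots+X_k\le t_0$ for a constant $t_0$. Once the sum exceeds $t_0$, each further
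generation therefore keeps $z_i$ and $z_j$ together with conditional probability at most
$e^{-2c}$. For $\rho>0$ we obtain
\[
 \P\bigl(z_j\in D_{2k}(z_i)\bigr)\le\P(X_1+\dots+X_k\le t_0)+e^{-2ck}
 \le e^{\rho t_0}(\E e^{-\rho X_1})^k+e^{-2ck}.
\]
Take $\rho$ so large that $\E e^{-\rho X_1}\le e^{-2c}$, and sum over pairs.
\end{proof}

\begin{lemma}\label{lem:renewal}
Let $n(t)=\max\{k\ge0\colon X_1+\dots+X_k\le t\}$. The function
$m_i(t)=\E e^{\sigma_in(t)-\rho_it}$ is bounded on $[0,\infty)$, and as $t\to\infty$ it
converges to
\[
 c_i=\frac{\int_0^\infty e^{-\rho_is}\,\P(X_1>s)\,ds}{\E(X_1e^{\sigma_i-\rho_iX_1})}
 \in(0,\infty).
\]
\end{lemma}

\begin{proof}
Put $g(s)=e^{-\rho_is}\P(X_1>s)$ and $S_k=X_1+\dots+X_k$. Splitting according to the
value of $n(t)$ gives
\[
 m_i(t)=\sum_{k\ge0}\E\bigl(e^{\sigma_ik-\rho_iS_k}g(t-S_k);\,S_k\le t\bigr).
\]
By \eqref{eq:ssw}, this is the convolution of $g$ with the renewal measure of the
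probability law $e^{\sigma_i-\rho_is}\P(X_1\in ds)$. That law has a density. Since
$\rho_i>-a_*$, it has finite mean, and the continuous function $g$ decays exponentially.
Thus $m_i$ is locally bounded, and the key renewal theorem \cite[Section XI.1]{Fel} gives
the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nesting}]
Let $\Xi_k=\prod_i\CR(z_i,D)/\CR(z_i,D_k(z_i))$. Choose $0<a<a'<a_*$ with $a\ge-\rho_i$
for all $i$. Given the first $k$ generations of loops, apply
Proposition~\ref{prop:moment} in each of the distinct domains $D_k(z_i)$. Their Green's
functions are at most $G_D$, so $\E\,\Xi_k^{a'}\le C_1^k$ for a constant $C_1$. With
$c=1+\sum_B|\sigma_B|$, H\"older's inequality and Lemma~\ref{lem:tail} give
\begin{equation}\label{eq:dom}
 \E\bigl(e^{cN}\Xi_{N+1}^a\bigr)
 \le\sum_{k\ge0}e^{ck}\,C_1^{(k+1)a/a'}\,\P(N\ge k)^{1-a/a'}\lesssim1 .
\end{equation}

A loop of generation greater than $N$ surrounds at most one marked point. Hence
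$N_B^\epsilon\le N$ for $\#B\ge2$, and $r_i:=\CR(z_i,\eta_i^o)$ lies between
$\CR(z_i,D_{N+1}(z_i))$ and $\CR(z_i,D)$. In particular
$\prod_i(r_i^{\rho_i}\vee1)\lesssim\Xi_{N+1}^a$, so \eqref{eq:dom} bounds $\Phi_D$ from
above. It also bounds $\E N$ and $\E|\log r_i|$. Jensen's inequality applied to
\eqref{eq:Phi} then bounds $\log\Phi_D$ from below.

Finally, reveal the loops generation by generation, without looking inside the loops
$\eta_i$. This determines $N_B^\epsilon$ for $\#B\ge2$ and leaves independent nested CLEs
in the disjoint regions $\eta_i^o$. The conditional expectation of
$\epsilon^{\rho_i}\exp(\sigma_iN^\epsilon_{\{i\}})$ is
\[
 e^{\sigma_i}r_i^{\rho_i}\,m_i\bigl(\log(r_i/\epsilon)\bigr)\quad\text{if }r_i\ge\epsilon,
 \qquad\epsilon^{\rho_i}\quad\text{otherwise}.
\]
By Lemma~\ref{lem:renewal} it tends to $c_ie^{\sigma_i}r_i^{\rho_i}$, and it is
$\lesssim r_i^{\rho_i}\vee1$ for $\epsilon\le1$. Since $N_B^\epsilon\to N_B^0$, dominated
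convergence with the bound \eqref{eq:dom} completes the proof.
\end{proof}

\section{Cutting LQG disks with marked points}\label{sec:insert}

The goal of this section is Proposition~\ref{prop:product}, which gives the joint law of
$Y$ and the surfaces cut out. We first describe how $\Phi$ behaves under cutting. We then
express the disk with marked points as the image of the unmarked disk under a kernel.

\subsection{The law of the CPI in a weighted CLE}

The following bookkeeping is as in \cite[Section 7.2]{HL}.

\begin{lemma}\label{lem:Phi}
For conformal $\phi$ we have
$\Phi_{\phi(\cD)}(\phi(\z))=\prod_i|\phi'(z_i)|^{\rho_i}\,\Phi_\cD(\z)$. The density
\eqref{eq:weightedCLE} has mean one. For given endpoints, the law of $\omega$ in the
weighted CLE has density
\begin{equation}\label{eq:omega}
 \frac{\Phi_{\cD'}(\z)}{\Phi_\cD(\z)}\prod_{\eta\in\Gamma_\lambda}e^{\sigma_{A(\eta^o)}}
\end{equation}
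with respect to its law in the unweighted CLE.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Phi} and conformal invariance. For the second,
condition on the outermost loops in \eqref{eq:Phi}. A loop $\eta$ surrounding two or more
marked points contributes $e^{\sigma_{A(\eta^o)}}\Phi_{\eta^o}(\z|_{A(\eta^o)})$. A loop
surrounding only $z_i$ contributes $e^{\sigma_i}\CR(z_i,\eta^o)^{\rho_i}$. This is the
same expression, because $\Phi_U(z_i)=\CR(z_i,U)^{\rho_i}$ by \eqref{eq:ssw}. For the
third claim, take the conditional expectation of \eqref{eq:weightedCLE} given $\omega$,
using the second claim in each component of $\cD'$ that is not inside a loop of
$\Gamma_\lambda$.
\end{proof}

\subsection{Exact insertion of marked points}

Call $U=(U_i)$ \emph{admissible} for $\z$ if the $U_i\ni z_i$ are smooth Jordan domains
whose closures are disjoint and contained in $\cD$. Let $h_U(z_i)$ be the average of $h$
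with respect to harmonic measure on $\partial U_i$ seen from $z_i$. For a functional
$F\ge0$ of the field, and possibly of other variables which are left unchanged, put
\begin{equation}\label{eq:I}
 I_{\z,U}F(h)=\prod_i\CR(z_i,U_i)^{\alpha_i^2/2}e^{\alpha_ih_U(z_i)}\cdot
 F\Bigl(h+\sum_i\alpha_iG_{U_i}(\cdot,z_i)\Bigr).
\end{equation}

\begin{lemma}\label{lem:insert}
Fix $\z$. Let $\pi(e,\fh;d\omega)$ be a probability kernel, and let $U$ be an admissible
family which is a measurable function of $(e,\fh,\omega)$. Then
\[
 \int I_{\z,U}F\;\pi(e,\fh;d\omega)\,\QD^\emptyset_\ell(dS)
 =\int F\;\pi(e,\fh;d\omega)\,\QD^\z_\ell(dS).
\]
\end{lemma}

\begin{proof}
We apply twice the Cameron--Martin formula
$\E(e^\chi F(h))=e^{\Var(\chi)/2}\,\E F(h+\Cov(\chi,h(\cdot)))$, valid when $(\chi,h)$ is
centered Gaussian.

First condition on $(e,\fh,\omega)$. Then $U$ is fixed and $h^\cD$ is a Dirichlet GFF. For
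$\chi=\sum_i\alpha_ih^\cD_U(z_i)$ we have
\begin{align*}
 \Cov(\chi,h^\cD(\cdot))&=\sum_i\alpha_i\,(G_\cD-G_{U_i})(\cdot,z_i),\\
 \Var(\chi)&=\sum_i\alpha_i^2\log\frac{\CR(z_i,\cD)}{\CR(z_i,U_i)}
 +2\sum_{i<j}\alpha_i\alpha_jG_\cD(z_i,z_j).
\end{align*}
All terms involving $U$ cancel against those in \eqref{eq:I}. The conditional expectation
of $I_{\z,U}F$ is therefore
\begin{equation}\label{eq:noU}
 \prod_i\CR(z_i,\cD)^{\alpha_i^2/2}e^{\alpha_i\fh(z_i)}
 \prod_{i<j}e^{\alpha_i\alpha_jG_\cD(z_i,z_j)}\cdot
 \E F\Bigl(\fh+\sum_i\alpha_iG_\cD(\cdot,z_i)+h^\cD\Bigr),
\end{equation}
where the expectation is over $h^\cD$.

It remains to integrate over $\omega$ and $\fh$. For a single disk,
$\fh=\fh^0+b+\frac2\gamma\log(\ell/\nu)$, where $\nu$ is a function of $\fh^0$ and the
Gaussian law of $\fh^0$ is weighted by $c_0\nu^{4/\gamma^2-2}$. Thus
\[
 e^{\alpha_i\fh(z_i)}=e^{\alpha_i\fh^0(z_i)}\,e^{\alpha_ib(z_i)}\,
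 (\ell/\nu)^{2\alpha_i/\gamma}.
\]
Apply the formula to $\fh^0$ with $\chi=\sum_i\alpha_i\fh^0(z_i)$. It shifts $\fh^0$ by
$\sum_i\alpha_i(G^{\mathrm N}-G_\D)(\cdot,z_i)$ and produces the factor
\[
 \prod_i\CR(z_i,\D)^{-\alpha_i^2}
 \prod_{i<j}e^{\alpha_i\alpha_j(G^{\mathrm N}-G_\D)(z_i,z_j)} .
\]
Combining this with \eqref{eq:noU} gives exactly \eqref{eq:LF}. For a generalized disk,
condition on $e$ and do the same in each bead that contains a marked point.
\end{proof}

We now choose $U$ without reference to an embedding. Let $d_i\in(0,\infty]$ be the
hyperbolic distance from $z_i$ to the nearest other marked point in its component of $\cD$.
Let $U_i(\cD,\z)$ be the hyperbolic ball in that component with center $z_i$ and radius
$1\wedge(d_i/3)$. This family is admissible. For it, $h_U(z_i)$ is a hyperbolic circle
average. We fix a version of it that is a measurable function of $(\cD,h,\z)$, by
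approximating with a fixed sequence of smooth functions of the hyperbolic distance to $z_i$.
For $B\subseteq A$, define a kernel from unmarked surfaces to surfaces with points indexed
by $B$ by
\begin{equation}\label{eq:kernel}
 \int F\,d\cI^B(S,\cdot)=\int_{\cD^B}\Phi_\cD(\z)\,I_{\z,U(\cD,\z)}F(h)\,d\z .
\end{equation}
In particular $\cI^\emptyset(S,\cdot)=\delta_S$.

\begin{lemma}\label{lem:kernel}
The kernel $\cI^B$ does not depend on the embedding of $S$, and
$\int\M^\emptyset_{0,\ell}(dS)\,\cI^B(S,\cdot)=\M^B_{0,\ell}$.
\end{lemma}

\begin{proof}
Let $\phi\colon\tilde\cD\to\cD$ be conformal, let $z_i=\phi(\tilde z_i)$ and let
$\tilde h=h\circ\phi+Q\log|\phi'|$. Hyperbolic balls, harmonic measures and Green's
functions are conformally invariant, and $\log|\phi'|$ is harmonic. The four factors
\[
 dz_i,\qquad\Phi_\cD(\z),\qquad\CR(z_i,U_i)^{\alpha_i^2/2},\qquad e^{\alpha_ih_U(z_i)}
\]
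therefore differ from their counterparts in $\tilde\cD$ by the powers $2$, $\rho_i$,
$\alpha_i^2/2$ and $-\alpha_iQ$ of $|\phi'(\tilde z_i)|$. These exponents sum to zero by
\eqref{eq:alpha}. For the second claim, apply Lemma~\ref{lem:insert} with $U=U(\cD,\z)$ and
integrate against $\Phi_\cD(\z)\,d\z$.
\end{proof}

\subsection{Insertion commutes with cutting}

A \emph{marking} of a path $\xi$ from $B$ is a nonincreasing right-continuous set-valued
path $P$ with $P_0=B$ which, before time $\zeta$, jumps only when $\xi$ does. It is
\emph{complete} if it reaches $\emptyset$ before time $\zeta$. A complete marking is just an
assignment of each element of $B$ to a jump of $\xi$. Products over $t$ run over the jump
times of $\xi$ before $\zeta$.

\begin{prop}\label{prop:product}
Let $x\in(0,\infty)^2$ and $B\subseteq A$. Explore a sample of the possibly infinite measure
$\M^B_{\Lambda,|x|}$ with $(\ell_L,\ell_R)=x$. The integral of a functional
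$F(Y,(\Delta S_t)_t)\ge0$ equals
\begin{equation}\label{eq:product}
 \E_x\Bigl(\sum_{P\text{ complete}}\int F\bigl((\xi,P),(S_t)_t\bigr)
 \prod_te^{\sigma_{\Delta P_t}1(\Delta\xi_t>0)}\,
 \M^{\Delta P_t}_{\Lambda,|\Delta\xi_t|}(dS_t)\Bigr),
\end{equation}
where the sum is over complete markings from $B$.
\end{prop}

For $\Lambda=0$, all but finitely many factors of the product are probability measures. For
$\Lambda>0$ the product means the one for $\Lambda=0$ weighted by
$\exp(-\Lambda\sum_t\area(S_t))$.

\begin{proof}
We may take $B=A$. Given $(e,\fh,\z)$, the Lebesgue null set $\cD\setminus\cD'$ is
independent of $h^\cD$, so it has no LQG area. Hence $\area(S)=\sum_t\area(\Delta S_t)$, and
it is enough to treat $\Lambda=0$.

Let $\pi(e,\fh;d\omega)$ be the law of $\omega$ in the unweighted CLE. By \eqref{eq:M} and
\eqref{eq:omega}, the integral of $F$ is
\[
 \int_{\cD^A}d\z\int\QD^\z_{|x|}(dS)\,\pi(e,\fh;d\omega)\,
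 \prod_{\eta\in\Gamma_\lambda}e^{\sigma_{A(\eta^o)}}\,\Phi_{\cD'}(\z)\,F .
\]
Apply Lemma~\ref{lem:insert} with the balls $U(\cD',\z)$ of the \emph{cut} region. The
integral becomes
\begin{equation}\label{eq:cut}
 \int\QD^\emptyset_{|x|}(dS)\,\pi(e,\fh;d\omega)\int_{(\cD')^A}
 \prod_{\eta\in\Gamma_\lambda}e^{\sigma_{A(\eta^o)}}\,\Phi_{\cD'}(\z)\,
 I_{\z,U(\cD',\z)}F\;d\z .
\end{equation}
The function added to the field here has compact support in $\cD'$. It changes neither the
parametrization of $\lambda$, nor $\xi$, nor the boundary lengths and looptrees of the
surfaces cut out. It only changes the fields inside those surfaces.

Split the inner integral in \eqref{eq:cut} according to the surface $\Delta S_t$ in which
each $z_i$ lies, that is, according to a complete marking $P$. The product over loops becomes
$\prod_te^{\sigma_{\Delta P_t}1(\Delta\xi_t>0)}$. The function $\Phi_{\cD'}$ is a product over
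components, and $U_i(\cD',\z)$ depends only on the component of $z_i$ and the marked points in
it. By \eqref{eq:kernel}, the inner integral is therefore
\[
 \sum_{P\text{ complete}}\int F\bigl((\xi,P),(S_t)_t\bigr)
 \prod_te^{\sigma_{\Delta P_t}1(\Delta\xi_t>0)}\,\cI^{\Delta P_t}(\Delta S_t,dS_t),
\]
where $\xi$ and $\Delta S_t$ now belong to the unmarked disk. Take the conditional expectation
given $\xi$. By Theorem~\ref{thm:MSW} and Lemma~\ref{lem:kernel}, this replaces each
$\cI^{\Delta P_t}(\Delta S_t,\cdot)$ by $\M^{\Delta P_t}_{0,|\Delta\xi_t|}$.
\end{proof}

\section{Law of the boundary length process}\label{sec:markov}

We now deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:product}. No further geometry
is involved. For a path with a marking, put
\[
 \Pi_t=\prod_{s\le t}J_{\Delta P_s}(\Delta\xi_s).
\]
For $y=(x,B)$ define a measure on paths $Y=(\xi,P)$ by
\[
 \bQ_y(F)=w(x)\,\E_x\Bigl(\sum_{P\text{ complete}}F(\xi,P)\,\Pi_\zeta\Bigr),
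\]
the markings being from $B$. By Proposition~\ref{prop:product}, $\bQ_y$ has total mass
$u(y)\in(0,\infty]$. When this mass is finite, $\bP_y=\bQ_y/u(y)$ is the law of $Y$ started
from $y$.

\subsection{Markov property and jump rates}

\begin{lemma}\label{lem:stop}
Let $T$ be a stopping time for the right-continuous filtration $(\mathcal F_t)$ of $Y$, let
$H\ge0$ be $\mathcal F_T$-measurable, and let $F\ge0$. Then
\begin{equation}\label{eq:stop}
 \bQ_y\bigl(H\,F(Y_{T+\cdot});\,T<\zeta\bigr)
 =\Est_x\Bigl(\sum_P1(T<\zeta)\,H\,\Pi_T\,\bQ_{Y_T}(F)\Bigr),
\end{equation}
where the sum is over the markings from $B$ that are constant on $[T,\zeta)$. In particular,
\begin{equation}\label{eq:density}
 \bQ_y(H;\,T<\zeta)=\Est_x\Bigl(\sum_P1(T<\zeta)\,H\,\Pi_T\,u(Y_T)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Enumerate the jumps of $\xi$, without repetition, by stopping times $\tau_1,\tau_2,\dots$. A
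map $m$ from a subset of $B$ to $\N$ defines the marking $P^m$ which loses $i$ at time
$\tau_{m(i)}$ and keeps the indices on which $m$ is undefined. There are countably many such
maps. For each of them $P^m$ is adapted to $\xi$, so $T^m=T(\xi,P^m)$ is a stopping time for
$\xi$.

A complete marking $P$ with $T<\zeta$ splits uniquely into two parts. The first is a map $m$
with $\tau_{m(i)}\le T$ for all $i$ in its domain. The second is a complete marking of
$\xi_{T+\cdot}$ from $P_T$, which can be chosen freely. Indeed, $P$ and $P^m$ agree until
slightly after time $T$, so $T=T^m$ and $H(\xi,P)=H(\xi,P^m)$. The product $\Pi_\zeta$ splits
accordingly.

Fix $m$ and sum over the second part. By the strong Markov property of $\P_x$ at $T^m$, the
conditional expectation of this sum is $\bQ_{Y_T}(F)/w(\xi_T)$. Now apply \eqref{eq:doob} at
$T^m$ and sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except (iii)]
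Let $H\ge0$ be a predictable process and let $\varphi\ge0$. Apply \eqref{eq:density} at each
jump time $\tau_k$, sum over $k$, and use the compensation formula for the stable process. This
gives
\begin{multline}\label{eq:comp}
 \bQ_y\Bigl(\sum_{t<\zeta\colon\Delta\xi_t\ne0}H_t\,\varphi(\Delta\xi_t,P_t)\Bigr)\\
 =\Est_x\int_0^\zeta dt\sum_PH_t\,\Pi_t\sum_{C\subseteq P_t}
 \int\varphi(j,C)\,J_{P_t\setminus C}(j)\,u(\xi_t+j,C)\,\mu(dj),
\end{multline}
where $P$ runs over the markings of $\xi|_{[0,t)}$. So far all terms are allowed to be
infinite.

We next show that the weights are finite and that
\begin{equation}\label{eq:integrable}
 \int(1-J_\emptyset)\,d\mu<\infty,\qquad
 \int_{|j|\le1}J_B\,d\mu<\infty\quad\text{for }\emptyset\ne B\subseteq A .
\end{equation}
Recall that $0<J_\emptyset\le1$. For the empty marking, $\E_x\Pi_\zeta=W^\emptyset(|x|)>0$. By
\eqref{eq:doob}, for some $t>0$ the Poisson sum $\sum_{s\le t}(1-J_\emptyset(\Delta\xi_s))$
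over the jumps of the stable process is then finite with positive probability. Campbell's
theorem gives the first bound in \eqref{eq:integrable}. Consequently $\Pi_t>0$ almost surely
for a constant marking.

Now let $y=((\ell_L,\ell_R),A)$, so that $u(y)<\infty$. In \eqref{eq:comp} take
$H_t=1(P_{t-}=A)$ and $\varphi(j,C)=1(C=A\setminus B)$ with $B\ne\emptyset$. At most one jump is
counted, so both sides are finite. Hence for some $x'\in(0,\infty)^2$,
\begin{equation}\label{eq:finite}
 \int J_B(j)\,u(x'+j,A\setminus B)\,\mu(dj)<\infty .
\end{equation}
We have $u>0$ on the quadrant, and $\mu$ has a positive density on at least one positive
half-axis. So $W^B(s)<\infty$ for almost every $s>0$. The integral in \eqref{eq:scaling} is
nonincreasing in $s$ and is thus finite for all $s$. It is constant or a Laplace transform, so
$W^B$ is smooth. In particular $u(x'+j,A\setminus B)$ is bounded below for $j>0$ with $|j|\le1$.
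Then \eqref{eq:finite} gives $\int_0^1Z^B(s)\,ds<\infty$, which is the second bound in
\eqref{eq:integrable}.

Thus $\bP_y$ is defined for every state $y$. Since $\bQ_{Y_T}(F)=u(Y_T)\bE_{Y_T}(F)$, comparing
\eqref{eq:stop} with \eqref{eq:density} gives
\[
 \bE_y\bigl(H\,F(Y_{T+\cdot});\,T<\zeta\bigr)=\bE_y\bigl(H\,\bE_{Y_T}(F);\,T<\zeta\bigr).
\]
This is the strong Markov property. By \eqref{eq:density} at the fixed time $t$, the right side
of \eqref{eq:comp} equals
\[
 \bQ_y\Bigl(\int_0^\zeta H_t\sum_C\int\varphi(j,C)\,q(Y_t;dj,C)\,dt\Bigr).
\]
So $q(Y_t;\cdot)\,dt$ is the compensator of the jumps, which proves (i). Assertion (ii) follows
by normalizing each factor in \eqref{eq:product}.
\end{proof}

\subsection{The generator}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If $f$ is a test function, so is $uf$. By \eqref{eq:integrable}, $\cG f$ is therefore finite and
continuous in $x\in(0,\infty)^2$.

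\emph{Step 1: Dynkin's formula.} Let $V\ni x$ be a compact rectangle in $(0,\infty)^2$, let
$\tau$ be the exit time of $Y$ from $V\times\{B\}$, and put $T=t\wedge\tau$. We claim that
\begin{equation}\label{eq:dynkin}
 \bE_yf(Y_T)=f(y)+\bE_y\int_0^T\cG f(Y_s)\,ds .
\end{equation}
Write $\cG=\cG_0+\cG_1$, where $\cG_1$ collects the terms of \eqref{eq:gen} with $C\ne B$. By
(i), we have $\bE_y(f(Y_T);P_T\ne B)=\bE_y\int_0^T\cG_1f(Y_s)\,ds$. Next use \eqref{eq:density}
for the constant marking, and It\^o's formula for the stable process:
\[
 \bQ_y(f(Y_T);P_T=B)=\Est_x\bigl(\Pi_T\,(uf)(\xi_T,B)\bigr)
 =(uf)(y)+\Est_x\int_0^T\Pi_s\,(u\,\cG_0f)(\xi_s,B)\,ds .
\]
By \eqref{eq:density} at time $s$, the last term is $\bQ_y(\int_0^T\cG_0f(Y_s)\,ds)$. Adding the
two parts proves \eqref{eq:dynkin}.

\emph{Step 2: small times.} Given a compact $\cK\subseteq(0,\infty)^2$, take $V$ containing $\cK$
in its interior. Apply \eqref{eq:dynkin} to a test function with values in $[0,1]$ which equals
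$1$ on $\cK\times\{B\}$ and is supported in the interior of $V\times\{B\}$. This gives
$\bP_{y'}(\tau\le t)\lesssim t$, uniformly in $y'\in\cK\times\{B\}$. Together with
\eqref{eq:dynkin} for $f$, and since $B$ was arbitrary, we obtain
\begin{equation}\label{eq:short}
 |\bE_{(x',C)}f(Y_t)-f(x',C)|\le c_\cK\,t\qquad(x'\in\cK,\ C\subseteq A,\ t\ge0).
\end{equation}

\emph{Step 3: removing the stopping time.} Fix $V$ with $x$ in its interior. By
\eqref{eq:dynkin} and bounded convergence, $t^{-1}(\bE_yf(Y_{t\wedge\tau})-f(y))\to\cG f(y)$. Let
$\cK=[1/n,n]^2\supseteq V$. We use the strong Markov property at $\tau$. If $\xi_\tau\in\cK$ we
apply \eqref{eq:short}, if $\tau=\zeta$ there is no error, and otherwise $\xi$ has jumped from $V$
out of $\cK$. By (i),
\[
 \frac1t\,\bigl|\bE_yf(Y_t)-\bE_yf(Y_{t\wedge\tau})\bigr|
 \le c_\cK\,\bP_y(\tau\le t)
 +2\|f\|_\infty\sup_{x'\in V}\sum_{C\subseteq B}q\bigl(x',B;\{j\colon x'+j\notin\cK\},C\bigr).
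\]
The first term tends to $0$ with $t$. It remains to show that the supremum tends to $0$ as
$n\to\infty$.

For large $n$, the negative jumps in question fill two intervals of length $1/n$, on which the
density of $q$ is bounded uniformly in $x'\in V$. For the positive jumps, start $Y$ from
$(x_0,B)$ with $|x_0|<\min_{x'\in V}|x'|$. The first jump of size greater than $1$ occurs at most
once. By (i), the rate of such jumps is therefore finite at almost every earlier time. By
right-continuity there is thus an $\ell_0<\min_{x'\in V}|x'|$ with
\[
 \int_1^\infty Z^{B\setminus C}(s)\,Z^C(\ell_0+s)\,ds<\infty\qquad\text{for all }C\subseteq B .
\]
By \eqref{eq:scaling}, $Z^C(|x'|+s)\lesssim Z^C(\ell_0+s)$ uniformly in $x'\in V$ and $s>0$. The
rate of positive jumps from $V$ out of $\cK$ is hence bounded by a constant times the tails of
these convergent integrals, and it tends to $0$.
\end{proof}

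\end{document}
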